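\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\pI}{\textsf{I}}
\newcommand{\pO}{\textsf{O}}
\newcommand{\pT}{\textsf{T}}
\newcommand{\pJ}{\textsf{J}}
\newcommand{\pL}{\textsf{L}}
\newcommand{\pS}{\textsf{S}}
\newcommand{\pZ}{\textsf{Z}}

\title{One-Piece Tetris is Hard to Clear,\\ Even with Squares and without Kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tetris clearing (deciding whether a given sequence of pieces can empty a given board) when all pieces have the same shape.
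We prove that the problem is NP-complete for \pO{} pieces, the last open tetromino, for which a polynomial-time algorithm had been expected.
Together with earlier work, this shows that clearing and survival are NP-complete for each of the seven tetrominoes under the Super Rotation System (SRS).
Our reduction also removes the dependence on SRS.
Clearing is NP-complete for each of \pI, \pO, \pT, \pJ, and \pL, for each tromino, and for the domino, under \emph{every} rotation system that lets pieces turn in open space and does not let them jump through walls.
The two missing tetrominoes cannot be added: without kicks, \pS{} or \pZ{} pieces alone never clear a board.
For \pO{} pieces, we further show that clearing stays NP-hard with an unlimited supply, and that the maximum number of pieces placed or rows cleared is NP-hard to approximate within $A^{1-\varepsilon}$ on boards of area~$A$.
\end{abstract}

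\section{Introduction}

In Tetris, a player steers falling tetrominoes (\pI, \pO, \pT, \pJ, \pL, \pS, \pZ) into a rectangular board.
Each piece can be shifted and rotated until it locks, and any row that becomes full disappears.
Complexity results concern the offline game, whose input is a partly filled board and the whole piece sequence.
The goal in \defn{clearing} is to leave the board empty, and the goal in \defn{survival} is to place every piece without stacking too high.

Breukelaar et al.~\cite{BDH04} proved offline Tetris NP-complete, and hard to approximate, using five piece types.
Hardness was later extended to boards with few rows or columns~\cite{ACD20}, to other polyominoes~\cite{DDE17}, and to every pair of tetromino types~\cite{MDHL26}.
The MIT Hardness Group~\cite{MBDHL26} then reached a single type: for each tetromino other than \pO, both clearing and survival are NP-hard under the \defn{Super Rotation System (SRS)}.
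Most recently, Ishibashi, Yoshinaka, and Shinohara~\cite{IYS26} proved that survival with \pO{} pieces is NP-complete, by a packing argument on a board where no row ever clears.

Three gaps remain.
First, clearing with \pO{} pieces is open, and the authors of~\cite{MBDHL26} considered it likely to be in P.
Second, their hardness proofs need the \defn{kicks} of SRS, which displace an obstructed piece as it rotates and can even move it upward.
Third, clearing with a specified number of rotatable dominoes has been open since~\cite{DDE17}.
D\"urr~\cite{Dur20} studied an approximate version of it, and the polynomial-time algorithm of~\cite{MBDHL26} needs an unlimited (or sufficiently large) supply.

\subsection{Our Results}

We close all three gaps for clearing with one reduction from 3SAT.
Call a rotation system \defn{tame} if pieces can turn freely in open space and a rotated piece always touches its previous position (Definition~\ref{def:tame}).
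Both SRS and SRS without kicks are tame.

\begin{theorem}\label{thm:main}
Let $P$ be a polyomino with two, three, or four squares.
\begin{enumerate}
\item If $P\notin\{\pS,\pZ\}$, then clearing with a specified number of $P$ pieces is NP-complete under every tame rotation system.
\item If $P\in\{\pS,\pZ\}$, then there is a tame rotation system under which no nonempty board can be cleared with $P$ pieces.
\end{enumerate}
\end{theorem}

Part 1 holds however many empty rows lie above the stack.
It also holds for infinitely many larger pieces, including every rectangle with at least two squares (Theorem~\ref{thm:clear}).
Breukelaar et al.\ conjectured that Tetris with only \pI{} pieces is easy, and~\cite{MBDHL26} refuted this for SRS.
For clearing, part 1 refutes it for all tame systems.
The case $P=\pO$ completes the classification under SRS.

\begin{corollary}[with \cite{MBDHL26,IYS26}]
For each of the seven tetrominoes $P$, clearing and survival with only $P$ pieces are NP-complete under SRS.
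\end{corollary}

We obtain two more results for \pO{} pieces.
Clearing remains NP-hard when the player may use as many pieces as they like (Theorem~\ref{thm:unlimited}), which answers the infinite-supply question of~\cite{MBDHL26} in this case.
We also strengthen the survival result of~\cite{IYS26} from exact hardness to a gap of $A^{1-\varepsilon}$ (Theorem~\ref{thm:gap}).
We do not remove the SRS assumption from the survival results for the other six tetrominoes.

The hardness in our reduction comes from the order in which rows are cleared.
Clearing a row opens the vertical passages that it blocked, and destroys the horizontal passages that ran inside it.
We give each literal its own group of rows.
The first effect forces the player to remove a literal of each variable, and the second forces them to keep a literal of each clause.

We borrow two devices.
From~\cite{MBDHL26} we take an exact piece count combined with a cavity split between the top and bottom of the board, which makes the top row clear last.
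(Their \pS{} reduction also uses line clears to open a passage.)
From~\cite{BDH04} we take the large reservoir that turns hardness into inapproximability.

\subsection{Outline}

Section~\ref{sec:rs} fixes the rules and defines tame rotation systems.
Section~\ref{sec:pieces} identifies the pieces to which our reduction applies, and proves part 2 of Theorem~\ref{thm:main}.
Section~\ref{sec:clear} gives the reduction, which proves part 1, and extends it to an unlimited supply of \pO{} pieces.
Section~\ref{sec:survival} treats survival, and Section~\ref{sec:open} lists open problems.

\section{Rotation Systems}\label{sec:rs}

\subsection{Moves and Rows}

A board has a \defn{height limit}, above which lie a constant number of rows where pieces spawn.
Initially no row is full and no square above the limit is filled.
In each \defn{turn}, the player applies any sequence of moves to a new piece: a unit shift left, right, or down onto empty squares, or a rotation.
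The piece \defn{locks} when it tries to move down and is obstructed.
The player loses if it locks with a square above the limit.
Otherwise all full rows are removed, the rows above them descend, and empty rows are added on top.

We regard a row as keeping its identity when it descends.
The rows of the initial board up to its highest filled square are \defn{original}, and all other rows are \defn{fresh}.
Fresh rows always lie above original rows.

\begin{problem}[\textbf{$P$-tris Clearing}]
Given a board and a number $N$ in unary, decide whether the player can empty the board with $N$ copies of the polyomino $P$.
\end{problem}

\subsection{Tame Rotation Systems}

A \defn{rotation system} decides, from the board and the state of the piece, whether a requested rotation succeeds and, if so, which empty squares the piece then occupies.
Two squares \defn{touch} if they are equal or share an edge or a corner.

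\begin{definition}\label{def:tame}
A rotation system is \defn{tame} if it is computable in polynomial time and satisfies the following.
\begin{itemize}
\item[(T1)] A newly spawned piece can be turned to any orientation while staying above the height limit.
\item[(T2)] In every rotation, some square of the new position touches some square of the old position.
\end{itemize}
\end{definition}

This definition is in the spirit of the ``reasonable'' rotation models of~\cite{BDH04}.
Condition (T2) holds whenever a piece turns about one of its own squares, as in the falling rotation model for dominoes of~\cite{MBDHL26}.

It also holds for each of the five kick tests of SRS, listed in~\cite[Tables 1 and 2]{MBDHL26}.
For \pI, the old and new positions always overlap.
For \pJ, \pL, \pS, \pT, and \pZ, the rotation center is a square of the piece.
In Tests 1--3 the old and new centers touch, and in Tests 4 and 5 a top square of the upright position touches the center of the flat position.
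So SRS is tame, and so is \defn{kickless SRS}, which tries only Test 1, the pure rotation about the center.

Under a tame system, $P$-tris Clearing is in NP.
A certificate lists where each piece locks, and a graph search over piece states verifies each turn.

\section{Stackable Pieces}\label{sec:pieces}

\subsection{Filling a Square from Three Sides}

Our reduction uses only two properties of the piece.

\begin{definition}\label{def:stackable}
A polyomino $P$ is \defn{stackable} if it satisfies the following.
\begin{itemize}
\item[(S1)] There is an integer $s$ such that, for each of the top, left, and right sides of an $s\times s$ square, the square has an ordered tiling by rotated copies of $P$ with two properties.
Each tile can slide straight in through that side without meeting an earlier tile.
Each tile rests on the bottom of the square or on an earlier tile.
\item[(S2)] $P$ has a \defn{hanging} orientation: one with at least two rows, in which every square outside the top row has a square of $P$ directly above it.
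\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stackable}
The following are stackable: every rectangle with at least two squares, every polyomino consisting of two rows that are flush at one end, and \pT.
In particular, so is every polyomino with two, three, or four squares other than \pS{} and \pZ.
\end{lemma}

\begin{proof}
Orient a rectangle to have width $a$ and height $b\ge2$. This orientation is hanging.
Let $s=\operatorname{lcm}(a,b)$, and cut the square into horizontal strips of height $b$, each tiled by a row of copies.
Fill the strips from bottom to top.
For entry from the left or right, fill each strip starting at its far end.

Now let $P$ have flush rows of lengths $p\ge q$.
It is hanging when the long row is on top.
A copy and its $180^\circ$ rotation form a rectangle of width $p+q$ and height $2$, as in Figure~\ref{fig:tilings}.
Let $s=2(p+q)$, and use strips of height $2$, again from bottom to top.
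Every tile meets the bottom row of its strip, so it rests on something.
Both rows of a strip meet the tiles in the same order, so the far-to-near order works from either side.
For entry from the top, start each pair with the copy whose long row is at the bottom.

The \pT{} is hanging when it points down.
Let $s=4$ and use the tiling in Figure~\ref{fig:tilings}, in the order $a,b,c,d$ from the top and $b,a,d,c$ from the left.
From the right, use the mirror image of the latter.

The domino, the straight tromino, \pI, and \pO{} are rectangles, and the bent tromino, \pJ, and \pL{} have two flush rows.
\end{proof}

\begin{figure}[ht]
\begin{verbatim}
                                              c d d d
              a b b          a b b b          c c d b
              a a b          a a a b          c a b b
                                              a a a b
\end{verbatim}
\caption{Two bent trominoes, two \pJ{} pieces, and four \pT{} pieces.}
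\label{fig:tilings}
\end{figure}

\subsection{\pS{} and \pZ{} Need Kicks}

\begin{lemma}\label{lem:sz}
Under kickless SRS, no nonempty board can be cleared using only \pS{} pieces, or using only \pZ{} pieces.
\end{lemma}

\begin{proof}
By symmetry, consider \pS.
Suppose some piece empties the board.
Just before it locks, every row that it meets is full except for the squares of the piece.
The piece has made at least one move, and we rule out each possibility for its last move.
In each case, the previous position would contain a square that lies in one of these rows but outside the final position.

This is clear for a horizontal shift.
For a downward shift, it holds because neither the flat nor the upright \pS{} is hanging.
For a rotation, put the center at $(0,0)$. The four states are
\begin{align*}
0&=\{(-1,0),(0,0),(0,1),(1,1)\}, & R&=\{(0,1),(0,0),(1,0),(1,-1)\},\\
2&=\{(1,0),(0,0),(0,-1),(-1,-1)\}, & L&=\{(0,-1),(0,0),(-1,0),(-1,1)\}.
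\end{align*}
If the final state is $R$ or $L$, then it meets all three rows $-1,0,1$, so any other state has such a square.
If it is $0$, take $(1,0)\in R$ or $(-1,1)\in L$.
If it is $2$, take $(1,-1)\in R$ or $(-1,0)\in L$.
\end{proof}

This proves part 2 of Theorem~\ref{thm:main}.
Part 1 follows from Lemma~\ref{lem:stackable} and the next theorem.

\section{$P$-tris Clearing}\label{sec:clear}

\begin{theorem}\label{thm:clear}
For every stackable polyomino $P$ and every tame rotation system, $P$-tris Clearing is NP-complete.
\end{theorem}

We reduce from the following NP-complete problem~\cite{Kar72}.

\begin{problem}[\textbf{3SAT}]
Given a CNF formula $\phi$ with $n\ge1$ variables and $m\ge1$ clauses of at most three literals each, decide whether $\phi$ is satisfiable.
\end{problem}

\subsection{General Structure}\label{sec:structure}

Fix $s$ as in (S1), and a hanging orientation $Q$ of $P$, with width $w$ and height $h\ge2$.
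We describe the board by a \defn{plan}: a matrix of \defn{blocks}, each of which is \defn{solid} or a \defn{hole}.
A row of the plan is a \defn{band}, and every band will contain a hole.
The holes in the top band are \defn{mouths}.

To turn a plan into a board, replace each solid block by $s\times s$ filled squares and each hole by $s\times s$ empty squares.
Add $h-1$ filled rows underneath, called the \defn{base}, and $w+2$ filled columns on the left, called the \defn{frame}.
The highest row of the top band is the \defn{lid}.
Finally, carve a \defn{lock} into columns $2,\dots,w+1$ of the frame, by removing the top row of $Q$ from the lid and the other rows of $Q$ from the base.
See Figure~\ref{fig:board}.
The height limit may be anywhere at or above the lid.

If the original rows contain $M$ empty squares, we give the player $N=M/|P|$ pieces.
This is an integer because $P$ tiles each hole and the lock.

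\begin{figure}[ht]
\begin{verbatim}
                     frame   plan
                     #..#    ..####..    lid
                     ####    ..####..
                     ####    ##....##
                     ####    ##....##
                     #..#    ########    base
\end{verbatim}
\caption{The board for $P=\pO$ and a plan with two bands. In all figures, \texttt{\#} is filled and a dot is empty.}
\label{fig:board}
\end{figure}

A band is \defn{alive} in a turn if at least one of its rows is present at the start of that turn, and \defn{dead} otherwise.
A play is \defn{covered} if the lid is present in every turn in which some band below the top band is alive.

\begin{lemma}\label{lem:lock}
Every play that empties the board with $N$ pieces is covered.
\end{lemma}

\begin{proof}
The initial squares and the $N$ pieces together have exactly the area of the original rows.
Each original row contains a filled square, so each must be cleared.
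Hence no fresh row is cleared, and so no piece locks with a square in a fresh row.

Consider the first piece to fill a lock square of the lid.
Columns $1$ and $w+2$ are filled in all original rows, so this piece lies in columns $2,\dots,w+1$.
The lid has only $w<|P|$ squares there, so the piece also has a square in the row currently below the lid.
That row belongs to the base, because all band rows other than the lid are filled in these columns.
So all those band rows have already been removed, while the lid is still present.
\end{proof}

The next lemma limits what the player can do.
For a given turn, delete the dead bands from the plan and close the gaps.
Call a hole \defn{linked} if it is joined to a mouth by a sequence of holes of this reduced plan, in which consecutive holes share an edge or a corner.
This notion ignores the pieces already placed and allows upward steps.

\begin{lemma}\label{lem:linked}
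If the lid is present in some turn and the piece locks with a square in a hole $b$, then $b$ is linked in that turn.
\end{lemma}

\begin{proof}
By (T2), the squares visited by the piece contain a path of touching empty squares from a fresh row to $b$.
Consider the part of this path after its last visit to a fresh row.
It starts in the lid and ends in $b$.
The last column of the frame is filled, as is the base under the plan, so this part stays inside the blocks.
All its squares lie in holes, and the first lies in a mouth.
Consecutive squares lie in equal or neighboring columns of the plan, and in equal or consecutive alive bands.
\end{proof}

In the other direction, the player can fill holes one whole block at a time.
Call a position \defn{tidy} if the fresh rows are empty, each band is wholly present or wholly removed, the top band is present, and each block is wholly filled or wholly empty.
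An empty block is \defn{reachable} if a path of empty blocks leads to it from a mouth by steps left, right, and down.
A set $\Phi$ of empty blocks is \defn{supported} if each $b\in\Phi$ has a filled block or the base directly below it, once we fill the blocks of $\Phi$ in lower bands and remove the bands that this completes.

\begin{lemma}\label{lem:fill}
From a tidy position in which the lock is empty, the player can fill exactly the blocks of any supported set $\Phi$ of reachable blocks.
All rows of completed bands are removed, except for the lid.
\end{lemma}

\begin{proof}
Process the bands from bottom to top.
When we come to a band $\beta$, it and the bands above it are unchanged, so its reachable blocks are still reachable.
Call an empty block of $\beta$ an \defn{inlet} if it is a mouth or lies directly below a reachable block.
Every reachable block of $\beta$ is joined to an inlet by a horizontal run of empty blocks.
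Fill the blocks of $\Phi$ in $\beta$ in nonincreasing order of the length of the shortest such run.
Then, when we come to a block $b$, there is still a path of empty blocks to it.
If $b$ is an inlet we enter it from the top, and otherwise from the side.

Use the tiling from (S1) for that side.
For each tile in order, turn the piece to the right orientation by (T1).
Every orientation of $P$ fits in an $s\times s$ square, so we may picture the piece in the top left corner of such a square and translate the square along the path.
Stop in the block just before $b$, or above the lid if $b$ is a mouth.
Align the piece by shifting it there, and slide it into $b$.
It rests on an earlier tile or on whatever lies below $b$, which is filled, so it can lock.

It remains to check that line clears do not disturb this process.
If we enter $b$ from the side, then a neighboring block of $\beta$ is empty, so no row clears.
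If we enter from the top, then rows of $\beta$ may clear between two tiles.
A cleared row contains no square of a later tile, so the later tiles keep their shapes and their vertical paths stay empty.
Moreover, every square of $b$ below a tile belongs to that tile or to an earlier one, since a later tile could not get there.
So each tile still rests on a filled square.
The lid never clears, because the lock is empty.
\end{proof}

From now on we work only with the plan, which does not depend on $P$.

\subsection{Gadgets}

The plan has $2n+1$ \defn{levels}: level $0$ on top, followed by one level for each of the $2n$ literals, in a fixed order.
Level $i$ consists of four bands $U_i,V_i,D_i,F_i$, from top to bottom.
We call $V_i$ a \defn{valve}.
Below the last level are three more bands $G_1,G_2,G_3$, called \defn{gates}.
A literal $\ell$ will be true if its valve $V_\ell$ outlives $G_2$.

\subsubsection{Lanes}

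A \defn{lane} is five blocks wide and runs through all the levels, but not the gates.
Number its columns $1,\dots,5$.
At level $0$ it has the \emph{start} pattern of Figure~\ref{fig:lane}, so its mouths are in columns $1$ and $2$.
At every other level it has the \emph{plain}, \emph{bridge}, or \emph{plug} pattern.

\begin{figure}[ht]
\begin{verbatim}
                  start      plain      bridge     plug
                  12345      12345      12345      12345
            U     ..###      ..#..      ..##.      ..#..
            V     #...#      #.#.#      #...#      ###.#
            D     ..#..      ..#..      ..#..      .....
            F     .###.      .###.      .###.      .###.
\end{verbatim}
\caption{The four patterns of a lane. Each character is one block.}
\label{fig:lane}
\end{figure}

A lane consists of two tracks, in columns $1$--$2$ and $4$--$5$.
Each track detours through its inner column to cross a valve.
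The player can fill this detour in $V_i$ and $D_i$ in order to remove the valve, after which the track continues straight down its outer column.
A bridge joins the two tracks for as long as its valve is alive.
A plug blocks the first track for as long as its valve is alive.

\begin{lemma}\label{lem:initial}
Initially, every hole of a lane is reachable.
\end{lemma}

\begin{proof}
In the start pattern, all holes are reachable from the mouths, including columns $1$ and $5$ of $F_0$.
In each other pattern, all holes are reachable from columns $1$ and $5$ of the band $U$, including columns $1$ and $5$ of the band $F$.
The claim follows by induction on the level.
\end{proof}

\subsubsection{Clock gadget}

The \defn{clock} is a single column of blocks.
It is solid in $V_0$, $G_2$, and $G_3$, and has a hole in every other band.

\subsubsection{Variable gadget}

The \defn{lane of a literal} $\ell$ has a plug at level $\ell$ and is plain at the other literal levels.
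The gadget for a variable $x$ consists of the mirror image of the lane of $x$, a middle column, and the lane of $\overline{x}$.
Column numbers are mirrored along with the lane, so column $1$ of each lane is next to the middle column.
The middle column is solid in all levels.
In the gates, the gadget is solid except for three adjacent holes in $G_2$: one in the middle column and one under column $1$ of each lane.

\subsubsection{Clause gadget}

The gadget for a clause is one lane, which has a bridge at the level of each literal of the clause and is plain at the other literal levels.
In the gates, it is solid except for one hole in $G_3$, under column $5$.

\subsection{Putting It All Together}

Place the clock, the $n$ variable gadgets, and the $m$ clause gadgets side by side, with a completely solid column between consecutive gadgets.
Figure~\ref{fig:plan} shows an example.
The plan has $8n+7$ bands and $O(n+m)$ columns, so the board and the piece sequence can be built in polynomial time.

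\begin{figure}[ht]
\begin{verbatim}
             clock   variable x    variable y    clause
     U_0       .     ###..#..###   ###..#..###   ..###
     V_0       #     #...###...#   #...###...#   #...#
     D_0       .     ..#..#..#..   ..#..#..#..   ..#..
     F_0       .     .###.#.###.   .###.#.###.   .###.
     U_x       .     ..#..#..#..   ..#..#..#..   ..##.
     V_x       .     #.#####.#.#   #.#.###.#.#   #...#
     D_x       .     .....#..#..   ..#..#..#..   ..#..
     F_x       .     .###.#.###.   .###.#.###.   .###.
     U_~x      .     ..#..#..#..   ..#..#..#..   ..#..
     V_~x      .     #.#.#####.#   #.#.###.#.#   #.#.#
     D_~x      .     ..#..#.....   ..#..#..#..   ..#..
     F_~x      .     .###.#.###.   .###.#.###.   .###.
     U_y       .     ..#..#..#..   ..#..#..#..   ..#..
     V_y       .     #.#.###.#.#   #.#####.#.#   #.#.#
     D_y       .     ..#..#..#..   .....#..#..   ..#..
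     F_y       .     .###.#.###.   .###.#.###.   .###.
     U_~y      .     ..#..#..#..   ..#..#..#..   ..##.
     V_~y      .     #.#.###.#.#   #.#.#####.#   #...#
     D_~y      .     ..#..#..#..   ..#..#.....   ..#..
     F_~y      .     .###.#.###.   .###.#.###.   .###.
     G_1       .     ###########   ###########   #####
     G_2       #     ####...####   ####...####   #####
     G_3       #     ###########   ###########   ####.
\end{verbatim}
\caption{The plan for $\phi=(x\vee\overline{y})$. Each gap between gadgets stands for one solid column, and a tilde denotes negation.}
\label{fig:plan}
\end{figure}

\subsection{Correctness}

We first show that a successful play yields a satisfying assignment.

\begin{lemma}\label{lem:sound}
If a covered play removes all rows of $G_3$, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
In any turn in which a piece locks in a hole of a gate, that gate is alive, so the lid is present and the hole is linked by Lemma~\ref{lem:linked}.
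Because of the solid columns between gadgets, it is linked to a mouth of its own gadget, by a sequence that stays in that gadget.
We make three observations about such a turn.

\emph{(i) If the hole of $G_1$ is linked, then $V_0$ is dead.}
Indeed, this hole is in the clock, and $V_0$ is solid there.

\emph{(ii) If a hole of $G_2$ in the gadget of $x$ is linked, then $G_1$ and $V_0$ are dead, and so is $V_x$ or $V_{\overline x}$.}
The gate $G_1$ is solid across the gadget, so it must be dead.
Its hole was therefore filled earlier, and $V_0$ is dead by (i).
Suppose that $V_x$ and $V_{\overline x}$ are both alive.
For $\ell\in\{x,\overline x\}$, let $X_\ell$ be the set of holes of the reduced plan that lie above $V_\ell$, in columns $1$--$2$ of the lane of $\ell$.
In the bands down to and including $V_\ell$, the middle column is solid, and the only hole of column $3$ was in the dead band $V_0$.
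Also, $V_\ell$ is solid in columns $1$--$2$.
So no hole outside $X_\ell$ shares an edge or a corner with a hole of $X_\ell$.
All mouths of the gadget lie in $X_x\cup X_{\overline x}$, so the hole of $G_2$ is not linked, a contradiction.

\emph{(iii) If the hole of $G_3$ in the gadget of a clause $C$ is linked, then $G_2$ is dead and $V_\ell$ is alive for some $\ell\in C$.}
The gate $G_2$ is solid across the gadget, so it must be dead, and then $V_0$ is dead by (ii).
The mouths are in columns $1$--$2$ and the hole of $G_3$ is in column $5$, so some alive band has a hole in column $3$.
Apart from $V_0$, the only such bands are the valves $V_\ell$ with $\ell\in C$.

Since $G_3$ is removed, all of its holes get filled.
By (iii), there is then a first turn $t$ in which $G_2$ is dead.
Let $\Lambda$ be the set of literals whose valves are alive in turn $t$.
All holes of $G_2$ were filled before turn $t$, so by (ii), $\Lambda$ contains no literal together with its negation.
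By (iii), each clause has a literal whose valve is alive in some turn $t'\ge t$, and hence in turn $t$.
So any assignment that makes the literals of $\Lambda$ true satisfies $\phi$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then the player can empty the board with $N$ pieces.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
Let $\Delta$ consist of level $0$ and the levels of the false literals.
For each clause $C$, let $\ell_C$ be the true literal of $C$ whose level is lowest on the board.
We apply Lemma~\ref{lem:fill} four times.

\medskip\noindent\textbf{Phase 1: prepare the lanes.}
Let $\Phi$ consist of the following holes.
\begin{itemize}
\item[(a)] In every lane and for every $i\in\Delta$: all holes of $V_i$, and the holes of $D_i$ in columns $2$ and $4$.
\item[(b)] In the lane of each literal $\ell$: all holes in columns $3$--$5$ and, if $\ell$ is true, all holes below $V_\ell$.
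\item[(c)] In the lane of each clause $C$: all holes in columns $3$--$5$ above $V_{\ell_C}$.
\end{itemize}
These holes are reachable by Lemma~\ref{lem:initial}.
We check that each lies directly above a solid block or another block of $\Phi$.

In (a), a hole of $V_i$ in column $2$ or $4$ lies above a hole of $D_i$ in $\Phi$, which lies above a solid block of $F_i$.
A hole of $V_i$ in column $3$ lies above a solid block of $D_i$.
In (b), every hole of the lane below a listed hole is also listed, and $G_1$ is solid under the lane.
In (c), the same is true down to $U_{\ell_C}$.
The only hole of $U_{\ell_C}$ in columns $3$--$5$ is in column $5$, where $V_{\ell_C}$ is solid.

The set $\Phi$ avoids $U_0$ and contains every hole of $V_0$.
Every band from $D_0$ to $G_1$ keeps its hole in the clock.
So $V_0$ is the only band completed, and it is the highest band meeting $\Phi$.
Thus $\Phi$ is supported, and filling it removes exactly $V_0$.

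\medskip\noindent\textbf{Phase 2: fill the clock.}
With $V_0$ gone, the holes of the clock from $D_0$ to $G_1$ form a straight shaft from its mouth down to $G_2$.
They are reachable and supported, so we fill them.
This removes $G_1$ and, by (a), the valves of the false literals.
Every other band of every level still has an empty block in column $1$ or $2$ of each clause lane, so it stays.

We claim that every empty block left in a lane is reachable.
At each level, what remains of columns $1$--$2$ has one of the two shapes below.
The only exception is the lane of a true literal $\ell$, where these columns are completely filled from $V_\ell$ downward.
\begin{verbatim}
            level not in Delta          level in Delta
                 U   ..                     U   ..
                 V   #.                     D   .#
                 D   ..                     F   .#
                 F   .#
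\end{verbatim}
(The plug of a false literal leaves the second shape, since its valve is gone.)
In both shapes, all empty blocks are reachable from column $1$ of $U$, including column $1$ of $F$.
This proves the claim for columns $1$--$2$.

Columns $3$--$5$ are filled in the lanes of literals.
In the lane of a clause $C$, they are filled above $V_{\ell_C}$.
That valve is still present, and its bridge leads from column $2$ to all empty blocks of its level in columns $3$--$5$, including column $5$ of $F_{\ell_C}$.
At each lower plain level, columns $4$--$5$ form the mirror image of one of the shapes above.
Each lower bridge belongs to a false literal, and leaves only a straight shaft in column $5$.
This proves the claim.

In particular, in the band $F$ of the last level, column $1$ is reachable in the lane of each false literal, and column $5$ is reachable in the lane of each clause.

\medskip\noindent\textbf{Phase 3: remove $G_2$.}
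The gate $G_2$ now lies directly below the last level.
Each variable has a false literal, through whose lane its three holes in $G_2$ are reachable.
They lie above solid blocks of $G_3$, so we can fill all holes of $G_2$, which removes it.

\medskip\noindent\textbf{Phase 4: fill the rest.}
The gate $G_3$ now lies directly below the last level, so its holes are reachable through the clause lanes.
The other empty blocks are the mouth of the clock and the blocks covered by the claim, so every empty block is reachable.
The set of all of them is supported, because each band lies on the base once the bands below it are removed.
Filling them leaves only the lid and the base.

\medskip
The empty squares of these rows now form a copy of $Q$.
Since $Q$ is hanging, one more piece drops straight into it and empties the board.
We filled each of the $M$ empty squares once and no other square, so we used exactly $N$ pieces.
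\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clear}]
The problem is in NP by Section~\ref{sec:rs}.
By Lemmas~\ref{lem:lock}, \ref{lem:sound}, and~\ref{lem:complete}, the board can be emptied with $N$ pieces if and only if $\phi$ is satisfiable.
\end{proof}

\subsection{Aside: Unlimited \pO{} Pieces}

The piece count was used only in Lemma~\ref{lem:lock}, and for \pO{} pieces we can do without it.
This contrasts with dominoes, for which clearing with an unlimited supply is in P under the falling rotation model~\cite{MBDHL26}.

\begin{theorem}\label{thm:unlimited}
It is NP-hard to decide whether a given board can be emptied with some number of \pO{} pieces.
\end{theorem}

\begin{proof}
Use the same board, whose lock occupies columns $2$ and $3$.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to show that every play that empties the board is covered.

The piece that fills the lock squares of the lid occupies columns $2$ and $3$ of the lid and of one adjacent row.
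Suppose that row is fresh.
An \pO{} piece covering its square in column $1$ would also cover its square in column $2$, so that square of column $1$ is empty and stays empty.
The row then never clears, a contradiction.
So the adjacent row lies below the lid and belongs to the base, and we conclude as in Lemma~\ref{lem:lock}.
\end{proof}

\section{Survival}\label{sec:survival}

\begin{theorem}\label{thm:gap}
Fix $\varepsilon>0$.
For Tetris with only \pO{} pieces, on a board with $A$ squares below its height limit, it is NP-hard to approximate either of the following within a factor of $A^{1-\varepsilon}$: the maximum number of pieces placed without losing, or the maximum number of rows cleared.
This holds both for finite sequences and for an unlimited supply.
\end{theorem}

\begin{proof}
Take the plan for $\phi$, with $s=2$, and make three changes to the board.
\begin{itemize}
\item Replace the frame and its lock by three columns that are filled except for the middle square in the lid.
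\item Replace the base by a \defn{reservoir} of $R$ more bands, each solid except for one hole in the column of the clock.
\item Put the height limit at the lid.
\end{itemize}
The width $W$ of the board is now odd.
Let $H$ be the number of original rows outside the reservoir, let $q=WH$, and set $R=q^c$ for an integer constant $c\ge2$ with $3/(c+2)<\varepsilon$.
Give the player $R$ pieces, or an unlimited supply.

No \pO{} piece can cover the single empty square of the frame, so the lid never clears and every play is covered.
The proofs of Lemmas~\ref{lem:linked}, \ref{lem:fill}, and~\ref{lem:sound} apply unchanged, with the floor of the board in place of the base and this square in place of the lock.

Suppose that $\phi$ is satisfiable.
Play Phases 1--3 of Lemma~\ref{lem:complete}.
Then fill all empty blocks from $G_3$ up to $D_0$, as in Phase 4.
None of them is in the column of the clock, so the top band of the reservoir supports them.
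The mouth of the clock now lies directly above the reservoir, and each of the next $R$ pieces dropped into it clears two rows.
So the player can place at least $R$ pieces.
Each of the four phases together uses at most $q/4\le R/2$ pieces in total, so the first $R$ pieces already clear at least $R$ rows.

Suppose that $\phi$ is unsatisfiable.
By Lemma~\ref{lem:sound}, $G_3$ stays alive.
It is solid in the column of the clock, so by Lemma~\ref{lem:linked} no piece locks in the reservoir.
A fresh row always has an even number of filled squares, so it never clears.
Hence at most $H$ rows are cleared, and at most $H$ fresh rows ever descend below the height limit.
All pieces therefore lock within a set of $2H$ rows, so at most $2WH/4$ pieces are placed.
Both quantities are at most $q$.

Finally, $A=q+2RW\le q^{c+2}$, so the ratio between the two cases is at least
\[
R/q=q^{c-1}\ge A^{1-3/(c+2)}>A^{1-\varepsilon}.\qedhere
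\]
\end{proof}

\section{Open Problems}\label{sec:open}

For survival with a single tetromino other than \pO, hardness is still known only under SRS.
Does it hold under every tame rotation system?
Our method clears rows early and so frees space at the top of the board.
For \pI{} pieces, three free rows already allow the player to survive forever~\cite{MBDHL26}, so a different idea is needed.

Clearing with \pS{} or \pZ{} pieces is NP-hard under SRS and trivial under kickless SRS.
Which tame systems make it hard?

Our strategy slides pieces under overhangs, and our boards grow in both dimensions.
Is clearing with one piece type still hard with only hard drops, or with a constant number of columns?

Lastly, is clearing with an unlimited supply of \pO{} pieces in NP?
It is when the width is odd, because fresh rows never clear and so the number of pieces is at most the area of the board.
For even width we have not proved a polynomial bound on the number of pieces needed.

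\end{document}
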